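# Every non-trivial knot has segment number three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every knot has a diagram made of three simple arcs $A$, $B$, $C$ in which $A$ always passes over $B$, $B$ always passes over $C$, and $C$ always passes over $A$. This proves Ozawa's conjecture that every non-trivial knot has segment number three. The same normal form exists for links, tangles and spatial graphs on any surface, and it is reached by an explicit sequence of Reidemeister moves II and III. We also show that the normal form can require superlinearly many crossings. If it has $n$ crossings, the Casson invariant of the knot is $O(n^{3/2})$, and this exponent is optimal.

## 1. Introduction

An *$n$-segment presentation* of a knot $K$ is a diagram of $K$ on $S^2$, cut at $n$ non-crossing points into arcs called *segments*, such that

1. no segment crosses itself, and
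2. for any two segments, one of them passes over the other at all their common crossings.

The *segment number* $s(K)$ is the least such $n$. Ozawa introduced it in 2007, under the name *edge number* [O1].

### Previous results

Without condition 2, two arcs always suffice. This theorem goes back to Hotz [H]; see [BM, EHLN, B] for later developments.

With condition 2, Ozawa proved that $3\le s(K)\le 2b(K)$ for every non-trivial knot, where $b$ is the bridge number. He asked for a knot with $s(K)=4$ [O1, Problem 4.3]. Recently he proved in [O2] that $s(K)=3$ for

- all two-bridge knots;
- infinitely many knots of each bridge number;
- the weaving knots $W(3,q)$, the square knot and the granny knot;
- 210 of the 249 prime knots with at most ten crossings, using computer searches.

He then conjectured that $s(K)=3$ for every non-trivial knot [O2, Conjecture 1.6]. No upper bound independent of $K$ was known. The open cases included $9_{16}$, the torus knot $T(3,5)$, three-bridge knots in general, and connected sums in general [O2, Question 10.1].

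### New results

**Theorem A.** *Every non-trivial knot has segment number three.*

Theorem A is a special case of a normal form for all diagrams. A *diagram* on a surface $F$ will mean a finite family of oriented immersed compact intervals, called *strands*. Different endpoints may coincide. All other multiple points are transverse double points interior to the strands, and they carry over/under information. A knot or link diagram is of this form once a base point is chosen on each component. For a spatial graph, the strands are the edges.

Two diagrams are *equivalent* if they are related by isotopies of $F$ fixing the endpoints, and by Reidemeister moves II and III in discs containing no endpoint.

**Theorem B.** *Every diagram on any surface is equivalent to one with the following properties. Each strand consists of three consecutive arcs, coloured $A$, $B$, $C$ in this order. At every crossing, either $A$ passes over $B$, or $B$ passes over $C$, or $C$ passes over $A$. In particular, no two arcs of the same colour cross, and no arc crosses itself.*

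*The new diagram is produced by an algorithm. If the original diagram has $N$ crossings, the new one has at most $N^{512^N}$.*

Thus every knot is specified by a closed plane curve cut into three simple arcs, with no further crossing information. In Section 4 we deduce that a $\mu$-component link has segment number at most $3\mu$, with equality when all its components are knotted. We also determine exactly which over/under rules for $n$ segments realise all knots.

Let $c(K)$ be the crossing number of $K$, and let $c_3(K)$ be the least number of crossings in a 3-segment presentation. The general lower bounds for $c_3(K)$ in [O2] are all at most linear in $c(K)$. Ozawa asks whether $c_3(T(2,q))/q$ is unbounded [O2, Question 10.3]. We show that it is. Let $a_2(K)$ denote the coefficient of $z^2$ in the Conway polynomial.

**Theorem C.** *There is an absolute constant $\kappa$ such that every non-trivial knot satisfies*
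$$|a_2(K)|\le \kappa\, c_3(K)^{3/2}.$$
*The exponent $3/2$ cannot be lowered. Moreover, there is $\kappa'>0$ such that every non-trivial torus knot satisfies $c_3(K)\ge\kappa'\,c(K)^{4/3}$.*

For comparison, the optimal bound for unrestricted diagrams is $|a_2(K)|\le c(K)^2/8$ [PV].

### Method

The proof of Theorem B is self-contained. Its only geometric ingredient is the classical operation of pulling a crossing along a simple arc, which is also used to construct two-arc diagrams (compare the $\mathfrak X$-move in [B]).

When one crossing is pulled past another, two new crossings appear. Their over/under information is sometimes forced and sometimes free. We colour the diagram one overpass or underpass at a time. The new point is that the free choices can be made so that two pulling operations absorb an underpass and seven absorb an overpass, while the uncoloured part gains no further overpasses or underpasses.

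For Theorem C we show that $a_2$ agrees, up to a linear error, with half the defect of the underlying plane curve. We then apply a theorem of Chang and Erickson [CE].

## 2. Exchanges and slides

Each crossing is visited twice by the strands. We call the two visits *passages*, and say that they are *partners*. A passage is of one of two *kinds*: over or under. The passages on each strand are linearly ordered.

**Lemma 2.1 (Exchange).** *Let $p,q$ be consecutive passages on a strand which belong to different crossings, and let $p',q'$ be their partners. The diagram is equivalent to one which differs from it only as follows.*

- *The passages $p$ and $q$ have changed places.*
- *There are two new crossings. Each has one passage adjacent to $p'$ and one adjacent to $q'$.*

*If $p'$ and $q'$ are of different kinds, each new passage has the same kind as the passage $p'$ or $q'$ beside which it is created. If $p'$ and $q'$ are of the same kind, we may choose whether the side of $p'$ or the side of $q'$ passes over at the two new crossings.*

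*Proof.* The edge from $p$ to $q$ is an embedded arc. A thin disc around it meets the diagram in a horizontal arc and two disjoint vertical arcs, which carry $p'$ and $q'$. Replace the left picture by the right one.

```
      |     |                   \ /
      |     |                    *     new crossing
      |     |                   / \
  ----p-----q---->          ---q---p---->
      |     |                   \ /
      |     |                    *     new crossing
      |     |                   / \
```

To assign the new crossings, put the horizontal arc at height $0$. Put the two vertical arcs at distinct constant heights, positive for an arc passing over the horizontal arc and negative for an arc passing under it. The three arcs lie in different horizontal planes, so the replacement is a Reidemeister move II followed by a legitimate move III.

If the two heights have opposite signs, their order is forced. If they have the same sign, either order may be used. ∎

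### Labelled diagrams

An *alphabet* is a finite ordered set of letters, written as a word, such as $ABCR$. The last letter is always $R$. It stands for the remainder of the diagram, which has not yet been coloured.

A *labelling* assigns a letter to every passage so that the letters are weakly increasing along each strand. On each strand, the passages with a given letter $X$ are then consecutive. They form the *$X$-block* of that strand, which may be empty.

We use the following terms.

- A crossing has *type* $X/Y$ if its over-passage has letter $X$ and its under-passage has letter $Y$.
- A crossing is *active* if neither passage has letter $R$.
- A labelled diagram is *coherent* if no active crossing has type $X/X$, and no two active crossings have opposite types $X/Y$ and $Y/X$.
- A *run* of an $R$-block is a maximal non-empty sequence of consecutive passages of the same kind in that block.

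Let $X\ne R$ be a letter of a coherent diagram. Each letter other than $R$ which crosses $X$ does so always over or always under. We call this its *side* of $X$.

**Lemma 2.2 (Slide).** *Consider a coherent labelled diagram with $N$ crossings, and two distinct letters $X,P$ other than $R$. Call an $X$-passage* marked *if its partner has letter $P$. There is an equivalent labelled diagram in which the marked passages come first in every $X$-block, and which has the following properties.*

1. *The old crossings keep their types. Each new crossing joins $P$ to a letter $Q\notin\{X,P\}$ which crosses $X$.*
2. *Suppose $Q\neq R$. If $P$ and $Q$ are on opposite sides of $X$, the one which is over $X$ is over at all their new crossings. If they are on the same side of $X$, we may prescribe either $P/Q$ or $Q/P$ as the type of all their new crossings.*
3. *Each $R$-block has the same numbers of over-runs and under-runs as before.*
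4. *There are at most $N^2$ crossings.*

*The same holds with "last" in place of "first".*

*Proof.* Suppose that, in some $X$-block, an unmarked passage $q$ immediately precedes a marked passage $p$. They belong to different crossings, since there is no crossing of type $X/X$. Exchange them by Lemma 2.1. Give the new passages beside $p'$ the letter $P$, and give those beside $q'$ the letter $Q$ of $q'$. The letters remain weakly increasing along each strand.

We have $Q\ne P$ because $q$ is unmarked, and $Q\neq X$ because there is no crossing of type $X/X$. Hence no $X$-passage is created, and the partners of the $X$-passages are unchanged. We can therefore repeat the operation until every $X$-block is sorted. This gives (1), and (2) follows from Lemma 2.1.

When $Q=R$, give the new passages beside $q'$ the same kind as $q'$. This is automatic if $p'$ and $q'$ are of different kinds, and it is one of the two available choices otherwise. The run containing $q'$ merely gets longer. This proves (3).

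Suppose there are $k$ marked and $l$ unmarked $X$-passages. They belong to distinct crossings, so $k+l\le N$. Sorting takes at most $kl\le N^2/4$ exchanges, each adding two crossings. For $N\ge2$ the total is at most $N+N^2/2\le N^2$. For $N\le1$ no exchange occurs. This proves (4).

The proof for "last" is the same. ∎

We refer to this operation as *sliding $P$ to the start (or end) of $X$*. The two cases in (2) are called *forced* and *chosen*.

We also use two ways of changing letters. Both leave the diagram itself unchanged and keep the letters weakly increasing.

- After a slide to the start of $X$, we may give the marked passages the letter preceding $X$, or a new letter inserted immediately before $X$. After a slide to the end of $X$, we may give them the letter following $X$.
- We may *merge* a letter into an adjacent letter of the alphabet.

## 3. Proof of Theorems A and B

Call the three types
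$$A/B,\qquad B/C,\qquad C/A$$
*standard*. All other types of active crossings are *exceptional*. A labelled diagram is *good* if its alphabet is $ABCR$ and all its active crossings have standard type. Nothing is required of crossings involving $R$.

**Proposition 3.1 (Absorption).** *Let $D$ be a good labelled diagram with a non-empty $R$-block. Then $D$ is equivalent to a good labelled diagram in which that block has lost its first run, and the numbers of over-runs and under-runs are otherwise unchanged. This takes two slides for an under-run and seven slides for an over-run.*

*Proof.* Give the first run a new letter, inserted between $C$ and $R$. We use $U$ for an under-run and $O$ for an over-run. The passages of a run are all of one kind, so there is no crossing of type $U/U$ or $O/O$.

No other $R$-passage will be relabelled. By Lemma 2.2(3) the remaining runs are preserved, so we only need to follow the active crossings.

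At each stage we record a *state*. It consists of the alphabet and a list of all exceptional types which may be present. Standard types may always be present. Every state listed below is coherent, so Lemma 2.2 applies at every step. To check a step, one needs only the preceding state and the following table.

| Letter $X$ | Standard letter over $X$ | Standard letter under $X$ |
|:-:|:-:|:-:|
| $A$ | $C$ | $B$ |
| $B$ | $A$ | $C$ |
| $C$ | $B$ | $A$ |

**Case 1: an under-run.** The initial state is
$$ABCUR;\qquad A/U,\ B/U,\ C/U.$$

**Step U1.** Slide $U$ to the end of $A$. Here $U$ is under $A$. The new crossings have types $C/U$ (forced) and $B/U$ (chosen). Give the marked passages the letter $B$, so that $A/U$ becomes $B/U$. The state is
$$ABCUR;\qquad B/U,\ C/U.$$

**Step U2.** Slide $U$ to the start of $C$. Here $U$ is under $C$. The new crossings have types $B/U$ (forced) and $U/A$ (chosen). Give the marked passages the letter $B$, so that $C/U$ becomes $B/U$.

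The exceptional types are now $B/U$ and $U/A$. Merge $U$ into $C$. They become $B/C$ and $C/A$, so the diagram is good.

**Case 2: an over-run.** The initial state is
$$ABCOR;\qquad O/A,\ O/B,\ O/C.$$

**Step O1.** Slide $O$ to the end of $B$. Here $O$ is over $B$. The new crossings have types $O/C$ (forced) and $O/A$ (chosen). Give the marked passages the letter $C$, so that $O/B$ becomes $O/C$. The state is
$$ABCOR;\qquad O/A,\ O/C.$$

**Step O2.** Slide $O$ to the start of $C$. Here $O$ is over $C$. The new crossings have types $O/A$ (forced) and $B/O$ (chosen). Give the marked passages a new letter $Y$, inserted before $C$, so that $O/C$ becomes $O/Y$.

Merge $O$ into $C$. The types $O/A$, $B/O$, $O/Y$ become $C/A$, $B/C$, $C/Y$. The state is
$$ABYCR;\qquad C/Y.$$

**Step O3.** Slide $Y$ to the start of $C$. Here $Y$ is under $C$. The new crossings have types $B/Y$ (forced) and $A/Y$ (chosen). Give the marked passages a new letter $Z$, inserted before $C$, so that $C/Y$ becomes $Z/Y$. The state is
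$$ABYZCR;\qquad A/Y,\ B/Y,\ Z/Y.$$

**Step O4.** Slide $Y$ to the start of $B$. Here $Y$ is under $B$, and $Z$ does not cross $B$. The new crossings have types $A/Y$ (forced) and $Y/C$ (chosen). Give the marked passages the letter $A$, so that $B/Y$ becomes $A/Y$.

Merge $Y$ into $B$. The types $A/Y$, $Y/C$, $Z/Y$ become $A/B$, $B/C$, $Z/B$. The state is
$$ABZCR;\qquad Z/B.$$

**Step O5.** Slide $Z$ to the start of $B$. Here $Z$ is over $B$. The new crossings have types $Z/C$ (forced) and $A/Z$ (chosen). Give the marked passages a new letter $W$, inserted before $B$, so that $Z/B$ becomes $Z/W$.

Merge $Z$ into $B$. The types $Z/C$, $A/Z$, $Z/W$ become $B/C$, $A/B$, $B/W$. The state is
$$AWBCR;\qquad B/W.$$

**Step O6.** Slide $W$ to the end of $B$. Here $W$ is under $B$. The new crossings have types $A/W$ (forced) and $C/W$ (chosen). Give the marked passages the letter $C$, so that $B/W$ becomes $C/W$. The state is
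$$AWBCR;\qquad A/W,\ C/W.$$

**Step O7.** Slide $A$ to the end of $W$. Apart from $R$, only $A$ and $C$ cross $W$, and both are over it. The new crossings therefore have type $C/A$ (chosen). Give the marked passages the letter $B$, so that $A/W$ becomes $A/B$.

The only exceptional type left is $C/W$. Merge $W$ into $A$. This type becomes $C/A$, so the diagram is good. ∎

**Remark.** The idea behind Case 2 is as follows. After Step O2, the only problem is that $C$ passes over a block just before it. We would like to pull these crossings forward into the next colour, but $C$ is followed by the uncoloured remainder. Steps O3–O5 move the problem back by one colour, so that $B$ passes over a block just before it. Now the next colour is available, and Steps O6 and O7 remove the problem.

*Proof of Theorem B.* Give every passage the letter $R$. There are no active crossings, so the diagram is good. Apply Proposition 3.1 repeatedly. Each application lowers the total number of runs in the $R$-blocks by one, so eventually no $R$-passage remains. Every crossing then has standard type.

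Cut each strand into three consecutive arcs containing its $A$-block, $B$-block and $C$-block. For an empty block, use a short arc without crossings. This is the required diagram.

Initially there are at most $N$ over-runs and at most $N$ under-runs. We therefore perform at most $7N+2N=9N$ slides. By Lemma 2.2(4), the final diagram has at most $N^{2^{9N}}=N^{512^N}$ crossings. ∎

*Proof of Theorem A.* Choose a base point on a diagram of $K$ and apply Theorem B. The three resulting arcs form a 3-segment presentation of $K$, so $s(K)\le3$.

A presentation with one or two segments is a descending diagram when traversed from the start of the upper segment. It therefore represents the trivial knot [O1, Proposition 3.1]. ∎

## 4. Links and other crossing rules

Define segment presentations of links by the same two conditions, with at least one cut point on each component.

**Corollary 4.1.** *A link $L$ with $\mu$ components satisfies $s(L)\le3\mu$. If every component is a non-trivial knot, then $s(L)=3\mu$.*

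*Proof.* The upper bound is Theorem B. Deleting all components but one from a segment presentation leaves a segment presentation of that component. So each knotted component needs at least three segments. ∎

A rule which says, for each pair of $n$ segments, which one passes over the other is a tournament $T$ on $\{1,\dots,n\}$. A *$T$-presentation* of a knot is an $n$-segment presentation, with segments $e_1,\dots,e_n$ in cyclic order, in which $e_i$ passes over $e_j$ only if $i\to j$ in $T$.

**Corollary 4.2.** *Let $T$ be a tournament on $n\ge3$ vertices. If $T$ contains a directed cycle, then every knot has a $T$-presentation. Otherwise, every knot with a $T$-presentation has bridge number at most $n/2$.*

*Proof.* A shortest directed cycle in a tournament is a triangle. Let its vertices be $i<j<k$.

If $i\to j\to k\to i$, take $e_i,e_j,e_k$ to be the arcs $A,B,C$ of Theorem B. If the triangle has the opposite orientation, apply Theorem B to the mirror image of the knot and then change every crossing. In both cases, insert the remaining segments as short arcs without crossings at the three cut points.

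If $T$ has no directed cycle, it is a total order. Lift the segments to constant heights in this order, and join consecutive ones by vertical arcs. After a small perturbation, the height function has one maximum for each segment which is higher than both its neighbours. There are at most $n/2$ such segments. ∎

## 5. Proof of Theorem C

Let $D$ be a 3-segment presentation of a knot $K$ on $S^2$, with $n$ crossings. Assume its segments are $A,B,C$ in this order and all its crossings have standard type. If $K$ is non-trivial, every 3-segment presentation has this form for one of the two orientations of $K$ [O1, Proposition 3.2].

Let $S_1,S_2,S_3$ be the sets of crossings of types $A/B$, $B/C$, $C/A$. Let $\varepsilon(x)$ be the sign of a crossing $x$. Two crossings are *interlaced* if their passages alternate around the knot. For $1\le i\le j\le3$ put
$$I_{ij}=\sum \varepsilon(x)\varepsilon(y),$$
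where the sum is over unordered interlaced pairs with one member in $S_i$ and the other in $S_j$.

### 5.1. Two known results

**The Polyak–Viro formula** [PV, Section 1]. For any based diagram of $K$, we have $a_2(K)=\sum\varepsilon(x)\varepsilon(y)$. The sum is over ordered pairs of crossings whose passages are met from the base point in the order
$$x\text{ over},\quad y\text{ under},\quad x\text{ under},\quad y\text{ over}.$$

Put the base point of $D$ at the start of $A$. In such a pair, $y$ is first met as an under-passage, so $y\in S_3$ and that passage lies on $A$. The over-passage of $x$ comes earlier, so $x\in S_1$. Conversely, every interlaced pair with $x\in S_1$ and $y\in S_3$ is met in the displayed order. Thus $a_2(K)=I_{13}$. By cyclic symmetry,
$$a_2(K)=I_{12}=I_{23}=I_{13}.\tag{1}$$
This identity is [O2, Proposition 7.1].

**The defect.** Let $\gamma$ be a based, oriented, generic closed plane curve. For a double point $x$, let $\operatorname{sgn}(x)$ be the orientation sign of the tangent vectors at the first and second visits to $x$. The *defect* of Arnold and Aicardi is given by Polyak's formula [P], which we take as its definition:
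$$\delta(\gamma)=-2\sum_{\{x,y\}\text{ interlaced}}\operatorname{sgn}(x)\operatorname{sgn}(y).$$

A simple closed curve has defect zero. Each homotopy move, that is, the shadow of a Reidemeister move, changes the defect by at most $2$ [CE, Section 2.1]. Chang and Erickson proved that a generic closed plane curve with $n$ double points can be made simple by $O(n^{3/2})$ homotopy moves [CE]. Hence there is an absolute constant $\kappa_0$ with
$$|\delta(\gamma)|\le\kappa_0\,n^{3/2}.\tag{2}$$

### 5.2. Two simple arcs

**Lemma 5.1.** *For $i=1,2,3$ we have $-|S_i|/2\le I_{ii}\le0$.*

*Proof.* Consider two oriented simple arcs $\alpha,\beta$ in $S^2$ such that the end of $\alpha$ is the start $p$ of $\beta$. Suppose that otherwise they meet only in $m$ transverse interior crossings, and let $\alpha$ pass over $\beta$ at all of them. Let $I$ be the sum of $\varepsilon(x)\varepsilon(y)$ over the pairs of crossings which occur in the same order on $\alpha$ and on $\beta$. These are exactly the interlaced pairs.

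It suffices to prove $-m/2\le I\le0$. We use induction on $m$, the case $m=0$ being clear.

Let $m\ge1$. The connected graph $\alpha\cup\beta$ has $m+3$ vertices and $2m+2$ edges, so it has $m+1$ faces. Count the corners at which an edge of $\alpha$ meets an edge of $\beta$. There are four at each crossing and two at $p$, making $4m+2$ in all. The boundary walk of a face switches between $\alpha$ and $\beta$ exactly at these corners, so each face has a positive even number of them. Since $4m+2<4(m+1)$, some face has exactly two.

The boundary of this face contains neither of the two free endpoints. Indeed, suppose it contained the free endpoint of $\alpha$. Its two corners would then lie on the two sides of the pendant edge of $\alpha$, at a single crossing. The rest of its boundary would be a loop in $\beta$, which is impossible. The same argument applies to the free endpoint of $\beta$.

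The face is therefore a disc bounded by one edge of $\alpha$ and one edge of $\beta$. Push $\alpha$ across it. The arcs remain simple, and the surviving crossings keep their signs and orders. There are two cases.

- The corners are at $p$ and at a crossing $x$. Then $x$ is last on $\alpha$ and first on $\beta$, so it is interlaced with no crossing. Removing it lowers $m$ by one and leaves $I$ unchanged.
- The corners are at two crossings $x,y$. They have opposite signs and are consecutive on both arcs. Any other crossing is interlaced with both or with neither, so those terms cancel. The pair $\{x,y\}$ itself contributes $0$ or $-1$. Removing $x$ and $y$ lowers $m$ by two and raises $I$ by $0$ or $1$.

In both cases the induction hypothesis gives the claim. ∎

**Proposition 5.2.** *If $\gamma$ is the curve underlying $D$, then*
$$\frac{\delta(\gamma)-n}{2}\ \le\ a_2(K)\ \le\ \frac{\delta(\gamma)}2 .$$

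*Proof.* Put the base point at the start of $A$. The crossings in $S_1\cup S_2$ are first met as over-passages, and those in $S_3$ are first met as under-passages. So $\operatorname{sgn}=\varepsilon$ on $S_1\cup S_2$ and $\operatorname{sgn}=-\varepsilon$ on $S_3$. Using (1),
$$-\frac{\delta(\gamma)}2=I_{11}+I_{22}+I_{33}+I_{12}-I_{13}-I_{23}=I_{11}+I_{22}+I_{33}-a_2(K).$$
By Lemma 5.1, $-n/2\le I_{11}+I_{22}+I_{33}\le0$. ∎

### 5.3. Completion of the proof

**The inequality.** Apply Proposition 5.2 and (2) to a presentation with $n=c_3(K)$ crossings. This gives
$$|a_2(K)|\le\tfrac12\bigl(\kappa_0n^{3/2}+n\bigr)\le\kappa\, n^{3/2},\qquad \kappa=\tfrac12(\kappa_0+1).$$

**Torus knots.** For coprime $2\le p<q$ we have $c(T(p,q))<pq$ and
$$a_2(T(p,q))=\frac{(p^2-1)(q^2-1)}{24}\ge\frac{(pq)^2}{36}.$$
Hence
$$c_3(T(p,q))\ge(36\kappa)^{-2/3}(pq)^{4/3}\ge(36\kappa)^{-2/3}\,c(T(p,q))^{4/3}.$$
The quantities $a_2$, $c$ and $c_3$ are unchanged by mirroring, so this covers all non-trivial torus knots. In particular, $c_3(T(2,q))/q\to\infty$.

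**Optimality of the exponent.** Start with an equilateral triangle of side $1$, with consecutively oriented sides $A,B,C$. Around the terminal vertex of each side, take a thin annulus about the circle of radius $3/4$. The three circles form a Venn diagram, and each side crosses its own annulus once.

Inside its own annulus, replace each side by a spiral making $k$ full turns. The three arcs remain simple. Give every crossing its standard type, and call the resulting knot $K_k$. Any two annuli overlap in two places, so the diagram has $6k^2+O(k)$ crossings.

For a point $t$ of $B$, let $g(t)$ be the sum of the signs of the crossings of $S_2$ which precede $t$ on $B$. Crossings $x\in S_1$ and $y\in S_2$ are interlaced exactly when $y$ precedes $x$ on $B$. So (1) gives
$$a_2(K_k)=\sum_{x\in S_1}\varepsilon(x)\,g(x).$$

On each full turn of its spiral, $B$ meets four groups of $k+O(1)$ crossings, together with $O(1)$ other crossings. The groups belong alternately to $S_1$ and $S_2$. The sign is constant within each group. The two $S_1$-groups have opposite signs, and so do the two $S_2$-groups.

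Outside its spiral, $B$ has $O(k)$ crossings. The net change of $g$ over each turn is $O(1)$, so $g=O(k)$ everywhere. Within a turn, the values of $g$ on the two $S_1$-groups differ by $\pm k+O(1)$. Each turn therefore contributes $\pm k^2+O(k)$ to the sum, with the same sign for all turns. The rest of $B$ contributes $O(k^2)$. Thus
$$|a_2(K_k)|=k^3+O(k^2),\qquad c_3(K_k)\le 6k^2+O(k).$$
No inequality $|a_2|\le \text{const}\cdot c_3^{\,\theta}$ can therefore hold with $\theta<3/2$. This completes the proof of Theorem C. ∎

## 6. A remaining question

Theorems B and C show that $c_3(K)$ is bounded by an explicit function of $c(K)$, but by no linear function. We do not decide whether a polynomial bound exists [O2, Question 10.2].

Such a bound would also apply to two-arc diagrams. Given a presentation $A,B,C$ with $n$ crossings of standard type, slide $B$ to the start of $A$. Then move the base point past the marked passages, so that they become part of $C$. Now $A\cup B$ and $C$ are two simple arcs, and there are at most $n^2$ crossings.

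A polynomial bound for $c_3$ would therefore give every knot a two-arc diagram of polynomial size. The best bound we know for that problem is Belousov's $0.31\cdot1.558^{c(K)}$, valid for $c(K)>10$ [B].
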